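\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sP}{\mathsf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}.}

\title{Near-optimal Gaussian approximation of high-dimensional infinite-order $U$-statistics}
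\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the distance over hyperrectangles between an incomplete $U$-statistic with a random $d$-dimensional kernel of order $r$ and its Gaussian approximation. For bounded kernels the error is governed by one ratio $\Delta$: the size of the kernel times $r/n+1/N$, divided by the standard error, where $n$ is the sample size and $N$ the computational budget. We prove that the error is at most $\Delta\log^{3/2}d$ up to a logarithmic factor in $1/\Delta$, and that an error of order $\min\{1,\Delta\log^{3/2}d\}$ occurs for all $n,r,N$ and $d\ge2$. The H\'ajek projection may be degenerate and the covariance matrix may be singular. The proof uses two new tools: a sub-exponential bound for the remainder of the H\'ajek projection, and a comparison inequality for Gaussian mixtures.

\medskip
\noindent\textbf{Keywords:} infinite-order $U$-statistics, incomplete $U$-statistics, Gaussian approximation, lower bounds, random forests.
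\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an i.i.d.\ sample $X_1,\dots,X_n$ with law $P$ on a measurable space $S$. A \emph{random kernel} of order $r$ is a measurable map $H:S^r\times S'\to\R^d$, symmetric in its first $r$ arguments, whose last argument receives a random variable $W$ independent of the sample. Put
\[
h(x_1^r):=\E[H(x_1^r,W)],\qquad g(x_1):=\E[h(x_1,X_2^r)],\qquad \theta:=\E[g(X_1)].
\]
With $I_{n,r}$ the family of $r$-element subsets of $\{1,\dots,n\}$, the classical estimator of $\theta$ is $U_n:=|I_{n,r}|^{-1}\sum_{\iota\in I_{n,r}}h(X_\iota)$. When $r$ grows with $n$, it is called an infinite-order $U$-statistic (IOUS) \cite{Frees}, and it has too many terms to be computed. One therefore fixes a budget $1\le N\le|I_{n,r}|$ and uses the incomplete version
\begin{equation}\label{eq:U}
U'_{n,N}:=\frac1{\widehat N}\sum_{\iota\in I_{n,r}}Z_\iota H(X_\iota,W_\iota),\qquad \widehat N:=\sum_{\iota\in I_{n,r}}Z_\iota .
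\end{equation}
Here the $Z_\iota$ are Bernoulli with mean $p_n:=N/|I_{n,r}|$, the $W_\iota$ are copies of $W$, and all the $X_i,W_\iota,Z_\iota$ are independent. If $\widehat N=0$, we let $U'_{n,N}$ be the kernel value at $\iota=\{1,\dots,r\}$.

\begin{ex}[Random forests]\label{ex:rf}
Let $H$ return the predictions at $d$ test points of a tree grown on $r$ observations, with $W$ driving the random splits. Then \eqref{eq:U} is a forest of about $N$ trees \cite{MH}. Simultaneous intervals for $\theta$ require the probabilities that $U'_{n,N}-\theta$ falls in hyperrectangles.
\end{ex}

Song, Chen and Kato \cite[Theorem 2.4]{SCK} approximated these probabilities by Gaussian ones. Under non-degeneracy, fourth-moment and $\psi_q$ conditions with constant $D$, their error bound is
\begin{equation}\label{eq:SCK}
\varpi_{\mathrm{SCK}}:=\left(\frac{r^{2\vee(2/q)}D^2\log^{q_*}(dn)}{\underline\sigma_g^2\,(n\wedge N)}\right)^{1/6},\qquad q_*:=(6/q+1)\vee7,
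\end{equation}
where $\underline\sigma_g^2:=\min_j\Var(g_j(X_1))$. In their random forest application $\underline\sigma_g\gtrsim1/r$, so \eqref{eq:SCK} needs $r\ll n^{1/4}$. For complete statistics with a bounded deterministic kernel, Ritzwoller and Syrgkanis \cite{RS} obtained the better bound $\{D^2\log^5(dn)/(\underline\sigma_g^2n)\}^{1/4}$. Both bounds are void when one coordinate of $g$ is constant.

In Section \ref{sec:GAR} we determine the worst-case error for bounded kernels, up to one logarithmic factor. If the kernel is bounded by $D$ and the smallest standard error is $s$, the error is at most
\[
C\Delta\log^{3/2}(dn)\log^{1/2}n,\qquad \Delta=\frac Ds\Big(\frac rn+\frac1N\Big),
\]
with no further assumption. It can be as large as $c\min\{1,\Delta\log^{3/2}d\}$. For $\psi_q$ kernels we obtain a bound of order at most $\varpi_{\mathrm{SCK}}^3/r$, using only one of the five conditions in \cite{SCK}. Section \ref{sec:apps} draws the consequences for random forests.

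Two obstacles have to be overcome. The first is the remainder of the H\'ajek projection. In Section \ref{sec:max} we show by an entropy argument that it is sub-exponential with scale $Dr/n$. The second is the sampling noise. Given the data, it is nearly Gaussian, but its covariance is a matrix-valued $U$-statistic that depends on the same data as the H\'ajek projection. After standardization, the entries of this matrix can fluctuate on the scale $\Delta$. Entrywise Gaussian comparison, as used in \cite{CK,SCK}, then gives only $\Delta^{1/2}$, however good the central limit theorem for independent sums is. In Section \ref{sec:mix} we prove a comparison inequality for covariances that evolve as martingales. We use it first to free half of the sample from the covariance, and then to remove the dependence on the other half.

\subsection{Connections to the literature}

Incomplete $U$-statistics go back to \cite{Blom}. For $d=1$, normal approximation with growing order or with Bernoulli sampling is studied in \cite{MH,WA,PCM,Leung}. For large $d$ and fixed $r$, see \cite{CK,SDL,IK}. Deviation bounds for growing order appear in \cite{Minsker,MY,RS}. The decomposition of $U'_{n,N}$ and the conditioning on the data in our proof come from \cite{CK,SCK}.

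For independent sums with unrestricted covariance, the rate in $n$ has improved from $n^{-1/6}$ \cite{CCK17} through $n^{-1/4}$ \cite{CCKK22} and $n^{-1/3}$ \cite{GZ} to $n^{-1/2}$ \cite{LM,CCKK26}, up to logarithms. We use the theorem of Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} as an input. Lower bounds of order $n^{-1/2}\log^{3/2}d$ for sums are in \cite{CCK23,CCKK26}. The nearly linear Gaussian comparison of \cite{LM} needs small relative errors in the variances of all pairwise differences, which boundedness does not provide. For general martingales, the square root of the entrywise covariance error cannot be avoided \cite{SS}.

Several ideas in our proofs are borrowed. Controlling derivatives of Gaussian rectangle probabilities through log-concavity and entropy is due to \cite{GZ,LM}, and \cite{CCKK26} works with logistic weights as we do. Lemma \ref{lem:key} extends such estimates to all orders, with a short proof by convexity. Completing a martingale by a Gaussian vector that carries the remaining covariance is classical \cite{Bolthausen}; see also \cite{EMZ,SS}. The conditioning argument in Section \ref{sec:max} is adapted from information-theoretic proofs of finite de Finetti theorems \cite{BH,GK,BGK}.

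\subsection{Notation}

Throughout, $2\le r\le n$ and $L:=\log(ed)$. The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. We write $[m]=\{1,\dots,m\}$, $x_i^{k}=(x_i,\dots,x_k)$, and $\|\cdot\|_\infty$ for the largest absolute entry of a vector or matrix. The symbol $\preceq$ is the positive semidefinite order, $\KL$ is relative entropy, and $\|\xi\|_{\psi_q}:=\inf\{t>0:\E\exp(|\xi/t|^q)\le2\}$. For random vectors $T,T'$,
\[
\rho(T,T'):=\sup_R|\Pro(T\in R)-\Pro(T'\in R)|,
\]
where $R$ ranges over closed, possibly unbounded, hyperrectangles. For a possibly random matrix $M\succeq0$ we put $\cG(M):=M^{1/2}\gamma$, where $\gamma$ is a standard Gaussian vector independent of everything else.

\section{Gaussian approximations for IOUS}\label{sec:GAR}

Let $\Gamma_g:=\Cov(g(X_1))$ and $\Gamma_H:=\Cov(H(X_1^r,W))$, with diagonal entries $\sigma_{g,j}^2$ and $\sigma_{H,j}^2$, and let $\underline\sigma_H:=\min_j\sigma_{H,j}$. The Gaussian target is that of \cite{SCK}, divided by $\sqrt n$:
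\[
Y\sim N(0,\Sigma),\qquad \Sigma:=\frac{r^2}n\Gamma_g+\frac1N\Gamma_H,\qquad s_j^2:=\Sigma_{jj}.
\]
We assume $s_j>0$, which only means that $H_j$ is not constant. Orthogonality of the Hoeffding projections gives $r\sigma_{g,j}^2\le\sigma_{H,j}^2$, and hence
\begin{equation}\label{eq:eps}
s_j^2\le\epsilon\,\sigma_{H,j}^2,\qquad\text{where }\epsilon:=\frac rn+\frac1N.
\end{equation}
Given constants $D_1,\dots,D_d$ that measure the size of the kernel, define
\begin{equation}\label{eq:Delta}
\Delta:=\epsilon\max_{j\le d}\frac{D_j}{s_j},\qquad \ell:=1+\log_+\frac1\Delta .
\end{equation}

\subsection{Bounded kernels}

Our only condition is
\begin{equation}\label{B}
|H_j(X_1^r,W)-\theta_j|\le D_j\quad\text{a.s., for }j\le d.\tag{B}
\end{equation}
Together with \eqref{eq:eps}, it implies $\Delta\ge\sqrt\epsilon$, so that $\ell\lesssim\log n$.

\begin{theorem}\label{thm:main}
Under \eqref{B}, for all $n,r,N$ and $d$,
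\[
\rho(U'_{n,N}-\theta,\,Y)\lesssim\varpi,\qquad\text{where }\varpi:=\Delta\sqrt{L\ell}\,\big(L+\sqrt\ell\big).
\]
\end{theorem}
\begin{proof}
See Section \ref{proof:main}.
\end{proof}

\begin{remark}[Complete statistics]
The choice $N=|I_{n,r}|$ gives the complete statistic, with a random or a deterministic kernel. Then $1/N\le(r/n)^2$, and Lemma \ref{lem:tools}(ii) lets us drop $\Gamma_H/N$ from $\Sigma$. With $x:=\max_jD_j/(\underline\sigma_g\sqrt n)$ we have $\Delta\le2x$, so the error is $O(x\log^{3/2}(dn)\log^{1/2}n)$. The bound in \cite{RS} is $x^{1/2}\log^{5/4}(dn)$. Inserting \cite{CCKK26} into the argument of \cite{RS} would give $x\log^{5/2}(dn)$.
\end{remark}

\subsection{Unbounded kernels}

\begin{corollary}\label{cor:psi}
Let $q>0$ and assume $\|H_j(X_1^r,W)-\theta_j\|_{\psi_q}\le D_j$ for $j\le d$. Then, with $C_q$ depending only on $q$,
\[
\rho(U'_{n,N}-\theta,\,Y)\le C_q\,\Delta\log^{3/2+1/q}(dn)\log^{1/2}n .
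\]
\end{corollary}
\begin{proof}
See Section \ref{proof:psi}.
\end{proof}

\begin{remark}[Comparison with \cite{SCK}]
For $D_j\equiv D$ the hypothesis is condition (C3') of \cite{SCK}. Their conditions (C1-ND), (C2), (C4) and (C5) are not needed. Since
\[
\Delta\le\frac D{\underline\sigma_g\sqrt n}+\frac D{\underline\sigma_H\sqrt N}\qquad\text{and}\qquad 4+\frac2q\le q_*,
\]
the bound in Corollary \ref{cor:psi} is at most $2C_q\varpi_{\mathrm{SCK}}^3/r$.
\end{remark}

\subsection{Lower bound}

The next result covers all values of $n,r,N$ and, up to a constant, all possible values of $\Delta$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $2\le r\le n$ and $1\le N\le|I_{n,r}|$. For every $\Delta\ge6\sqrt\epsilon$ there are a law $P$ and a deterministic kernel that satisfy \eqref{B} with $D_j\equiv2$, give this value of $\Delta$ in \eqref{eq:Delta}, have $\underline\sigma_g^2\ge1/(n\Delta^2)$, and obey
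\[
\rho(U'_{n,N}-\theta,\,Y)\ge c\min\{1,\Delta L^{3/2}\}.
\]
\end{theorem}
\begin{proof}
See Section \ref{proof:lower}.
\end{proof}

\begin{remark}[The remaining gap]
Theorems \ref{thm:main} and \ref{thm:lower} differ by the factor $\sqrt\ell$ when $L\ge\sqrt\ell$, and by at most $\ell$ in general. For the worst-case error to vanish, $\Delta L^{3/2}\to0$ is necessary and $\Delta L^{3/2}\sqrt{\log(eL)}\to0$ is sufficient. We have not been able to remove $\sqrt\ell$. The kernel $(x_1+x_2)/2$ turns $U_n$ into a sample mean, and whether this factor can be removed for independent sums is an open conjecture in \cite{CCKK26}. We do not claim that the logarithmic powers in Corollary \ref{cor:psi} are optimal.
\end{remark}

\section{Applications}\label{sec:apps}

Return to Example \ref{ex:rf}, with bounded responses and $\log d=O(\log n)$. Theorem \ref{thm:main} gives an error of order $\Delta\log^2n$.

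\subsection{The size of the subsamples}
If $N\ge n/r$, then $\Delta=O(1/(\underline\sigma_g\sqrt n))$. Under the Fisher information condition of \cite[Section 4.2]{SCK} one has $\underline\sigma_g\gtrsim1/r$, and the error is $O(r\log^2(n)/\sqrt n)$. The admissible order thus rises from $n^{1/4}$ to $n^{1/2}$, up to logarithms, while the budget may fall from $n$ to $n/r$. Theorem \ref{thm:lower} with $\Delta=6r/\sqrt n$ shows that the condition $\underline\sigma_g\gtrsim1/r$ cannot give more. If $\underline\sigma_g^2\gtrsim1/r$, the error is $O(\sqrt{r/n}\log^2n)$, and $r$ may be nearly linear in $n$.

\subsection{Forests with an unknown H\'ajek projection}
A lower bound on $\underline\sigma_g$ is often hard to verify. If the predictions of a single tree have variances bounded away from zero, then $\Delta=O(r\sqrt N/n+1/\sqrt N)$, whatever $g$ is. Up to logarithms, the approximation therefore holds for $1\ll N\ll(n/r)^2$. The budget $N\asymp n/r$ gives the error $O(\sqrt{r/n}\log^2n)$.

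\section{Maximal inequality}\label{sec:max}

For a symmetric $f:S^r\to\R$, let $f_1(x):=\E[f(x,X_2^r)]-P^rf$ and
\[
R_n(f):=\frac1{|I_{n,r}|}\sum_{\iota\in I_{n,r}}f(X_\iota)-P^rf-\frac rn\sum_{i=1}^nf_1(X_i).
\]

\begin{theorem}\label{thm:max}
If $r\le n/4$ and $|f-P^rf|\le D$, then
\[
\log\E e^{\lambda R_n(f)}\le8\Big(\frac{\lambda Dr}n\Big)^2\qquad\text{for }|\lambda|\le\frac n{6Dr}.
\]
Consequently, for $m$ such kernels $f^{(1)},\dots,f^{(m)}$ and $x>0$,
\[
\Pro\Big(\max_j|R_n(f^{(j)})|>\frac{6Dr}n\{x+\log(3m)\}\Big)\le e^{-x},\qquad
\E\max_j|R_n(f^{(j)})|\lesssim\frac{Dr\log(em)}n.
\]
\end{theorem}

For bounded kernels this removes one of the two logarithms in \cite[Theorem 1.1]{RS}, which also covers $\psi_1$ kernels. The remaining logarithm is needed already for $f(x,y)=xy$ and Rademacher data. We start with the expectation of $f$ under a tilted product measure.

\begin{lemma}\label{lem:product}
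Let $P^rf=0$ and $|f|\le D$, and let $Q$ have a bounded density with respect to $P$. Then $|Q^rf-rQf_1|\le\sqrt2\,rD\,\KL(Q\|P)$.
\end{lemma}
\begin{proof}
For $0\le t<1$ let $Q_t:=(1-t)P+tQ$ and $\omega_t:=d(Q-P)/dQ_t$, so that $Q_t\omega_t=0$. The function $\varphi(t):=Q_t^rf$ has $\varphi(0)=0$, $\varphi'(0)=rQf_1$, and
\[
\varphi''(t)=\int f(x)\sum_{i\ne i'}\omega_t(x_i)\omega_t(x_{i'})\,Q_t^r(dx).
\]
The double sum has second moment $2r(r-1)(Q_t\omega_t^2)^2$, so $|\varphi''(t)|\le\sqrt2\,rD\,Q_t\omega_t^2$. The function $t\mapsto\KL(Q_t\|P)$ vanishes at $0$ together with its derivative, and its second derivative is $Q_t\omega_t^2$. Integrating twice proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Assume $P^rf=0$ and write $R=R_n(f)$. Let $\mu$ be the probability measure on $S^n$ with density proportional to $e^{\lambda R}$ with respect to $P^n$. It is exchangeable, and its density is bounded away from $0$ and $\infty$. With $\kappa:=\KL(\mu\|P^n)$ we have
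\begin{equation}\label{eq:DV}
\log\E e^{\lambda R}=\lambda\E_\mu R-\kappa .
\end{equation}
Under $\mu$ and given $X_1^k$, let $Q_k$ be the law of $X_{k+1}$ and $\nu_{k,b}$ the law of $X_{k+1}^{k+b}$. Put $a_k:=\E_\mu\KL(Q_k\|P)$. The chain rule gives $\sum_{k=0}^{n-1}a_k=\kappa$. All marginals of $\nu_{k,b}$ equal $Q_k$, so the chain rule also gives
\begin{equation}\label{eq:chain}
\E_\mu\KL(\nu_{k,b}\|Q_k^b)=\sum_{i=0}^{b-1}(a_{k+i}-a_k).
\end{equation}
The case $b=2$ shows that $a_k$ is nondecreasing. Hence $a_k\le2\kappa/n$ for $k\le n/2$.

Let $k_1:=\lfloor n/4\rfloor$. By telescoping, $\sum_{k=0}^{k_1}(a_{k+r-1}-a_k)\le r\,a_{k_1+r-1}\le2r\kappa/n$. So some $k\le k_1$ has $a_{k+r-1}-a_k\le8r\kappa/n^2$. For this $k$ and $b=r$, the quantity \eqref{eq:chain} is at most $8r^2\kappa/n^2$. Exchangeability gives $\E_\mu R=\E_\mu[\nu_{k,r}f-rQ_kf_1]$. By Pinsker's inequality and Lemma \ref{lem:product},
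\[
|\E_\mu R|\le D\big\{2\,\E_\mu\KL(\nu_{k,r}\|Q_k^r)\big\}^{1/2}+\sqrt2\,rD\,a_k\le\frac{Dr}n\big(4\sqrt\kappa+3\kappa\big).
\]
If $\tau:=|\lambda|Dr/n\le1/6$, then \eqref{eq:DV} is at most $4\tau\sqrt\kappa-\kappa/2\le8\tau^2$. The last two assertions follow from the case $\tau=1/6$ and a union bound.
\end{proof}

\section{Comparison of Gaussian mixtures}\label{sec:mix}

Let $(\cF_k)_{k=0}^{k_*}$ be a filtration, with conditional expectations $\E_k$. Let $T_k\in\R^d$ and $\Sigma_k\succeq0$ be adapted, and put
\[
\xi_k:=T_k-T_{k-1},\qquad V_k:=\E_{k-1}[\xi_k\xi_k^T],\qquad \delta_k:=\Sigma_k-\Sigma_{k-1}+V_k .
\]
We assume $\E_{k-1}\xi_k=0$ and $\E_{k-1}\delta_k=0$. The mixtures $T_k+\cG(\Sigma_k)$ then have the same first two moments for all $k$. Let $\mathcal E$ be the event that all diagonal entries of all the $\Sigma_k$ lie in $[1/4,2]$.

\begin{theorem}\label{thm:mix}
Let $0<\eta\le1$ and $\lambda\ge\log(e/\eta)$. Suppose that there are constants $a_k,b_k\ge0$ such that a.s., for all $k$, $j$ and $w\in\R^d$,
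\begin{equation}\label{eq:hyp}
\|\xi_k\|_\infty\le\eta,\quad\|\delta_k\|_\infty\le\eta^2,\quad V_k\preceq a_k\Sigma_{k-1},\quad
\E_{k-1}(w^T\delta_ke_j)^2\le\eta^2b_k\,w^T\Sigma_{k-1}w .
\end{equation}
Then
\[
\rho\big(T_0+\cG(\Sigma_0),\,T_{k_*}+\cG(\Sigma_{k_*})\big)\lesssim
\eta L^{3/2}\Big\{\sqrt\lambda\Big(1+\sum_ka_k\Big)+\frac1{\sqrt\lambda}\sum_kb_k\Big\}+\Pro(\mathcal E^c).
\]
\end{theorem}

The last condition in \eqref{eq:hyp} measures the fluctuation of the covariance relative to the covariance itself. This is what makes the bound linear in $\eta$.

\subsection{Logistic smoothing}

In this section $\Sigma$ denotes a generic covariance matrix. Write $\sP_\Sigma f(x):=\E f(x+\cG(\Sigma))$ and $\nabla^2_M:=\sum_{j,l}M_{jl}\partial_j\partial_l$. Fix $\beta>0$. For $x\in\R^d$, set $x_0:=0$ and
\[
\pi_a(x):=\frac{e^{\beta x_a}}{\sum_{b=0}^de^{\beta x_b}},\qquad a=0,\dots,d.
\]
If $\omega_0,\dots,\omega_d$ are independent standard Gumbel variables, then $\pi_0(x)$ is the probability that $x_j+(\omega_j-\omega_0)/\beta\le0$ for all $j\ge1$. Since $\E\max_j|\omega_j-\omega_0|\lesssim L$, Nazarov's inequality (Lemma \ref{lem:tools}(i)) gives
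\begin{equation}\label{eq:bias}
\big|\sP_\Sigma\pi_0(x)-\Pro(x+\cG(\Sigma)\le0)\big|\lesssim L^{3/2}/\beta\qquad\text{if }\min_j\Sigma_{jj}\ge1/4.
\end{equation}

For a word $\alpha\in\{0,\dots,d\}^k$ let $\pi_\alpha:=\prod_i\pi_{\alpha_i}$. These functions are log-concave and sum to one over the words of length $k$. Differentiation gives
\begin{equation}\label{eq:diff}
\partial_j\pi_\alpha=\beta\sum_{b=0}^d\big(\#\{i:\alpha_i=j\}-k\mathbf 1\{b=j\}\big)\pi_\alpha\pi_b .
\end{equation}
For fixed $b$, the coefficients in parentheses have absolute sum over $j$ at most $2k$. Let $\mathcal A_m:=\{0\}\times[d]\times\{0,\dots,d\}^{m-1}$. Starting from $\partial_j\pi_0=-\beta\pi_0\pi_j$, induction yields constants $c_\alpha(\bj)$ such that, for $\bj\in[d]^m$,
\begin{equation}\label{eq:expand}
\partial_{j_1}\cdots\partial_{j_m}\pi_0=\beta^m\sum_{\alpha\in\mathcal A_m}c_\alpha(\bj)\pi_\alpha,\qquad \sum_{\bj}|c_\alpha(\bj)|\le2^mm! .
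\end{equation}

\subsection{A bound on Hessians}

The function $F_\alpha:=\sP_\Sigma(\beta\pi_\alpha)$ is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. Thus $\nabla^2F_\alpha$ is the difference of the positive semidefinite matrices $\nabla F_\alpha\nabla F_\alpha^T/F_\alpha$ and $-F_\alpha\nabla^2\log F_\alpha$. Call their sum $\mathcal H_\alpha$, and put
\[
\cN_\alpha:=\tr(\Sigma\mathcal H_\alpha)=2\,\frac{\nabla F_\alpha^T\Sigma\nabla F_\alpha}{F_\alpha}-\nabla^2_\Sigma F_\alpha\ \ge0 .
\]
If $y,y'$ are random vectors with $\E yy^T\preceq a\Sigma$ and $\E y'y'^T\preceq a'\Sigma$, the Cauchy--Schwarz inequality gives, for each fixed $x$,
\begin{equation}\label{eq:CS}
\E|y^T\nabla^2F_\alpha(x)\,y'|\le\sqrt{aa'}\,\cN_\alpha(x).
\end{equation}

\begin{lemma}\label{lem:key}
If all $\Sigma_{jj}\in[1/4,2]$, then $\sum_{\alpha\in\mathcal A_m}\cN_\alpha(x)\lesssim mL^{3/2}$ for all $x$, $\beta$ and $m\ge1$.
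\end{lemma}
\begin{proof}
Let $Z:=\cG(\Sigma)$ and $Z_0:=0$. Consider the words $\alpha=(a,b,\alpha')$ of length $m+1$ with $a<b$, and give them the weights $w_\alpha:=\E(Z_a-Z_b)^2\le8$. They include $\mathcal A_m$, on which $w_\alpha\ge1/4$. It therefore suffices to bound $\sum w_\alpha\cN_\alpha$.

The convex function $\Psi(x):=\beta^{-1}\log\sum_ae^{\beta x_a}$ satisfies $y^T\nabla^2\Psi\,y=\beta\sum_{a<b}\pi_a\pi_b(y_a-y_b)^2$. Gaussian integration by parts gives
\begin{equation}\label{eq:J}
J:=\sum_\alpha w_\alpha F_\alpha=\sP_\Sigma\nabla^2_\Sigma\Psi=\E[Z^T\nabla\Psi(x+Z)]\le\E\max_aZ_a\lesssim\sqrt L .
\end{equation}
The map $t\mapsto\E\Psi(x+tZ)$ is convex. Its first derivative is $t\,\sP_{t^2\Sigma}\nabla^2_\Sigma\Psi$, so its second derivative at $t=1$ is $J+\nabla^2_\Sigma J$. Hence
\begin{equation}\label{eq:convex}
-\nabla^2_\Sigma J\le J .
\end{equation}

It remains to bound the gradient terms with $w_\alpha>0$. The function $\beta\pi_\alpha\le\beta\pi_a\pi_b$ is at most a logistic density evaluated at $x_a-x_b$. Therefore $f:=\sP_{\Sigma/2}(\beta\pi_\alpha)$ is at most the maximum of the $N(0,w_\alpha/2)$ density, and in particular $f\le2/w_\alpha$. Now $F_\alpha=\sP_{\Sigma/2}f$. Tilt the law of $\gamma$ by the density $f(x+(\Sigma/2)^{1/2}\gamma)/F_\alpha(x)$. The tilted law has mean $(\Sigma/2)^{1/2}\nabla F_\alpha/F_\alpha$ and relative entropy at most $\log(2/y_\alpha)$, where $y_\alpha:=w_\alpha F_\alpha$. The squared norm of the mean of any law is at most twice its entropy relative to $N(0,I)$. Thus
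\[
w_\alpha\,\nabla F_\alpha^T\Sigma\nabla F_\alpha/F_\alpha\le4y_\alpha\log(2/y_\alpha).
\]
There are at most $k:=(d+1)^{m+1}$ words, and $y\log(2/y)\le y\log(2k)+1/k$ for $y>0$. With \eqref{eq:J} and \eqref{eq:convex}, we get
\[
\sum_\alpha w_\alpha\cN_\alpha\le8\{J\log(2k)+1\}+J\lesssim mL^{3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

The embedding $x\mapsto(x,-x)$ preserves \eqref{eq:hyp} and turns hyperrectangles into orthants. Translating $T_0$, it suffices to treat the orthant $\{x\le0\}$. We may assume $\eta\sqrt\lambda\le1$. Put
\[
K:=\lceil4\lambda\rceil,\qquad\beta:=\frac{c_0}{\eta\sqrt K},
\]
where $c_0\le1$ is a small absolute constant.

Condition on $\cF_{k-1}$, and write $x,\Sigma,\xi,V,\delta,a,b$ for $T_{k-1},\Sigma_{k-1},\xi_k,V_k,\delta_k,a_k,b_k$. Let $M:=\delta-V$. We claim that, if the diagonal of $\Sigma$ lies in $[1/4,2]$,
\begin{equation}\label{eq:onestep}
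\big|\E\,\sP_{\Sigma+M}\pi_0(x+\xi)-\sP_\Sigma\pi_0(x)\big|\lesssim\eta L^{3/2}\big(a\sqrt\lambda+b/\sqrt\lambda\big).
\end{equation}
The theorem follows by summing \eqref{eq:onestep} until the diagonal first leaves $[1/4,2]$, and using \eqref{eq:bias} at both ends on the event $\mathcal E$.

Since $(w^TVe_j)^2\le V_{jj}\,w^TVw$, the hypotheses give
\begin{equation}\label{eq:M}
\|M\|_\infty\le2\eta^2,\qquad\E(w^TMe_j)^2\le\eta^2(a+b)\,w^T\Sigma w .
\end{equation}
Let $\varphi(t):=\sP_{\Sigma+tM}\pi_0(x+t\xi)$ for $t\in[0,1]$, and let $\mathcal D:=\partial_\xi+\frac12\nabla^2_M$. Gaussian interpolation gives $\varphi^{(i)}(t)=\sP_{\Sigma+tM}\mathcal D^i\pi_0(x+t\xi)$, where
\[
\frac{\mathcal D^i}{i!}=\sum_{\mu+\nu=i}\frac{\partial_\xi^\mu(\nabla^2_M)^\nu}{\mu!\,\nu!\,2^\nu}.
\]
We expand $\varphi(1)$ about $0$ with a remainder of order $K$. The terms $(\mu,\nu)=(1,0),(0,1),(2,0)$ have total expectation zero. For the others we use
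\begin{equation}\label{eq:comb}
\sum_{\mu+2\nu=m}\frac{m!}{\mu!\,\nu!}=\sum_{\mu+2\nu=m}\binom m\mu\frac{(2\nu)!}{\nu!}\le2^mm^{m/2}.
\end{equation}

\step{Step 1: the terms of order less than $K$}
Fix another pair with $2\le\mu+\nu<K$, and put $m:=\mu+2\nu-2\in[1,2K]$. Select two of the $\mu+\nu$ factors, including a factor $\partial_\xi$ if $\mu\ge1$. Write a selected second-order factor as $\nabla^2_M=\eta\sum_j\partial_j\partial_{Me_j/\eta}$, and expand the unselected factors in coordinates. This gives
\[
\partial_\xi^\mu(\nabla^2_M)^\nu=\sum_{\bj\in[d]^m}u_\bj\,\partial_{y_\bj}\partial_{y'_\bj}\partial_{j_1}\cdots\partial_{j_m},\qquad|u_\bj|\le2^\nu\eta^m,
\]
where each of $y_\bj,y'_\bj$ is either $\xi$ or a column of $M/\eta$ determined by $\bj$. By \eqref{eq:expand}, \eqref{eq:CS}, \eqref{eq:M} and Lemma \ref{lem:key},
\[
\E\big|\partial_\xi^\mu(\nabla^2_M)^\nu\sP_\Sigma\pi_0(x)\big|\lesssim2^{\nu+m}\,m!\,m\,\eta(\beta\eta)^{m-1}L^{3/2}\,v_m .
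\]
Here we may take $v_m=a+b$ for $m\ge2$, and $v_1=\sqrt{a(a+b)}$ because $m=1$ forces $\mu\ge1$. By \eqref{eq:comb} with $m+2$ in place of $m$, all terms with a given $m$ contribute at most $C^mm^{m/2}\eta(\beta\eta)^{m-1}L^{3/2}v_m$. Since $\sqrt m\,\beta\eta\le\sqrt2\,c_0$, for small $c_0$ the sum over $m$ is at most
\[
C\eta L^{3/2}\big\{\sqrt{a(a+b)}+\beta\eta(a+b)\big\}\lesssim\eta L^{3/2}\big(a\sqrt\lambda+b/\sqrt\lambda\big).
\]

\step{Step 2: the remainder}
Now let $\mu+\nu=K$ and $m:=\mu+2\nu\in[K,2K]$. For $\alpha\in\mathcal A_m$, formula \eqref{eq:diff} gives
\[
|\mathcal D\pi_\alpha|\lesssim(K\beta\eta+K^2\beta^2\eta^2)\pi_\alpha\lesssim K\pi_\alpha .
\]
By Gronwall's inequality, $\sP_{\Sigma+tM}\pi_\alpha(x+t\xi)\le e^{CK}\sP_\Sigma\pi_\alpha(x)$ for $t\in[0,1]$. The right side does not depend on $(\xi,M)$, and its sum over $\alpha$ is at most $e^{CK}$.

Expand all $K$ factors in coordinates. Each coefficient $u_\bj$ is $2^\nu\eta^m$ times a product of $K$ variables of the form $\xi_j/\eta$ or $M_{jl}/(2\eta^2)$. These are bounded by one and have second moments at most $2(a+b)/\eta^2$. Hence $\E|u_\bj|\le2^{\nu+1}\eta^{m-2}(a+b)$. By \eqref{eq:expand} and \eqref{eq:comb}, for small $c_0$,
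\[
\E\sup_{t\le1}\frac{|\varphi^{(K)}(t)|}{K!}\le\frac{2(a+b)}{\eta^2}e^{CK}\sum_{m=K}^{2K}(4\sqrt m\,\beta\eta)^m\lesssim\frac{a+b}{\eta^2}e^{-K}\le(a+b)\eta^2 .
\]
As $\eta\le1/\sqrt\lambda$, this completes the proof of \eqref{eq:onestep}.\qed

\appendix
\section{Proofs}

\subsection{Known results}

\begin{lemma}\label{lem:tools}
Let $Z$ be a centered Gaussian vector in $\R^d$ with $\Var(Z_j)\ge1/4$ for all $j$.
\begin{enumerate}
\item[(i)] For $y\in\R^d$ and $t>0$, $\Pro(Z\le y+t)-\Pro(Z\le y)\lesssim t\sqrt L$. Hence, for arbitrary random vectors $T$ and $E$,
\[
\rho(T+E,Z)\le\rho(T,Z)+Ct\sqrt L+\Pro(\|E\|_\infty>t).
\]
\item[(ii)] For any centered Gaussian $Z'$, $\rho(Z,Z')\lesssim L\,\|\Cov(Z)-\Cov(Z')\|_\infty^{1/2}$.
\item[(iii)] Let $\xi_1,\dots,\xi_m,Z'$ be independent and centered, with $\|\xi_i\|_\infty\le\eta$ and $Z'$ Gaussian or zero. If $T=\sum_i\xi_i+Z'$ has the covariance of $Z$, then $\rho(T,Z)\lesssim\eta L^{3/2}\{1+\log_+(1/\eta)\}^{1/2}$.
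\end{enumerate}
\end{lemma}

Part (i) is Nazarov's inequality \cite[Lemma A.1]{CCK17}, and (ii) is \cite[Proposition 2.1]{CCKK22}, both applied to $(Z,-Z)$. Part (iii) with $Z'=0$ is \cite[Theorem 1]{CCKK26}, after standardizing and bounding the Gaussian width by $C\sqrt L$. In general, replace $Z'$ by a normalized sum of $k$ bounded i.i.d.\ vectors with the same covariance and let $k\to\infty$. The bound survives the limit because every closed hyperrectangle is a decreasing limit of hyperrectangles whose boundaries are null for $T$.

We also use Hoeffding's representation \cite{Hoeffding}: a $U$-statistic of order $r$ on $m$ points is the average, over permutations, of means of $\lfloor m/r\rfloor$ kernel values on disjoint blocks.

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}

The distance $\rho$ is invariant under a common translation and a common positive scaling of coordinates. We may thus assume $\theta=0$, $s_j=1$ and $|H_j|\le D:=\Delta/\epsilon$ everywhere. By \eqref{eq:eps}, the quantity $B:=D/\underline\sigma_H\ge1$ satisfies
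\begin{equation}\label{eq:B}
\epsilon\le\epsilon B^2\le\Delta^2 .
\end{equation}
We may also assume that $\varpi$ is below a small absolute constant. Then $r/n$, $1/N$ and $\Delta^2(L+\ell)$ are small as well. Write $T\approx T'$ if $\rho(T,T')\lesssim\varpi$. Let $\xi_i:=rg(X_i)/n$, so that $\|\xi_i\|_\infty\le\Delta$, and put
\[
A_n:=\sum_{i=1}^n\xi_i,\qquad\Sigma_A:=\frac{r^2}n\Gamma_g,\qquad Q_n:=\frac1N\sum_{\iota\in I_{n,r}}\{Z_\iota H(X_\iota,W_\iota)-p_nh(X_\iota)\}.
\]

\step{Step 1: it suffices to show $A_n+Q_n\approx Y$}
On $\{\widehat N>0\}$ we have $U'_{n,N}=(N/\widehat N)\Phi_n$, where $\Phi_n:=A_n+Q_n+(R_n(h_j))_{j\le d}$. By Theorem \ref{thm:max}, the last term has norm $O(\Delta(L+\ell))$ outside an event of probability $\Delta$. Since $\Delta\sqrt L(L+\ell)\le\varpi$, the relation $A_n+Q_n\approx Y$ and Lemma \ref{lem:tools}(i) give $\Phi_n\approx Y$.

It follows that $\|\Phi_n\|_\infty\lesssim\sqrt{L+\ell}$ outside an event of probability $C\varpi$. By Bernstein's inequality, $|N/\widehat N-1|\lesssim\sqrt{\ell/N}\le\Delta\sqrt\ell$ outside an event of probability $\Delta$. Off these events $\|U'_{n,N}-\Phi_n\|_\infty\lesssim\Delta(L+\ell)$, and Lemma \ref{lem:tools}(i) gives $U'_{n,N}\approx Y$.

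\step{Step 2: the case $p_n>1/2$}
As $|I_{n,r}|\ge(n/r)^2$, we have $D^2/N\le2\Delta^2$. Given $X_1^n$, each coordinate of $Q_n$ is a sum of independent centered terms bounded by $2D/N\le2\Delta$, with total variance at most $2\Delta^2$. So $\|Q_n\|_\infty\lesssim\Delta(L+\ell)$ outside an event of probability $\Delta$. Also $\|\Sigma-\Sigma_A\|_\infty\le2\Delta^2$. Parts (iii) and (ii) of Lemma \ref{lem:tools} give $A_n\approx\cG(\Sigma_A)\approx Y$, and part (i) gives $A_n+Q_n\approx Y$. From now on $p_n\le1/2$.

\step{Step 3: the conditional covariance}
Define the matrix-valued kernel
\[
v(x):=\E[H(x,W)H(x,W)^T]-p_nh(x)h(x)^T\succeq0,\qquad x\in S^r .
\]
For $I\subset[n]$, let $\bar v(I)$ be the average of $v(X_\iota)$ over the $r$-subsets $\iota$ of $I$. Then $\Cov(Q_n\mid X_1^n)=\bar v([n])/N$. The mean $\Gamma:=\E v(X_1^r)$ satisfies
\begin{equation}\label{eq:Gamma}
\sigma_{H,j}^2/2\le\Gamma_{jj}\le\sigma_{H,j}^2,\qquad\|\Gamma-\Gamma_H\|_\infty/N\le D^2/|I_{n,r}|\le\Delta^2 .
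\end{equation}
A tilde on a matrix will mean that its $(j,l)$ entry is divided by $\sigma_{H,j}\sigma_{H,l}$. Since $v\succeq0$,
\begin{equation}\label{eq:psd}
(w^Tve_j)^2\le D^2\,w^Tvw,\qquad(w^T\tilde ve_j)^2\le B^2\,w^T\tilde vw,\qquad\|\tilde v\|_\infty\le B^2 .
\end{equation}

Let $n_1:=\lfloor n/2\rfloor$ and $t:=\lfloor n_1/r\rfloor\ge n/(6r)$. Suppose that $(M_k)$ is a martingale whose last value has the law of $\bar v([n_1])$. The variable $\tilde v_{jj}$ lies in $[0,B^2]$ and has mean in $[1/2,1]$, hence variance at most $B^2$. Doob's inequality, Hoeffding's representation and Bernstein's bound on the moment generating function give
\begin{equation}\label{eq:diag}
\Pro\big(\tilde M_{k,jj}\notin[1/4,5/4]\text{ for some }k,j\big)\le2de^{-ct/B^2}\le2de^{-c/(6\Delta^2)}\le\Delta .
\end{equation}
We use two such martingales. The first is $\bar v(I_k)$, $0\le k\le n-n_1$, where $I_0=[n]$ and $I_k$ is obtained by deleting a uniformly chosen element of $I_{k-1}$. Its filtration starts from $\sigma(X_1^n)$. The second is $\Gamma_k:=\E[\bar v([n_1])\mid X_1^k]$, $0\le k\le n_1$.

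\step{Step 4: $A_n+Q_n\approx A_n+\cG(\bar v([n])/N)$}
Condition on $X_1^n$ and multiply coordinate $j$ by $\sqrt N/\sigma_{H,j}$. The summands of $Q_n$ are then bounded by $2B/\sqrt N\le2\Delta$. By \eqref{eq:diag}, the variances of $Q_n$ are at least $1/4$ outside an event of probability $\Delta$. Apply Lemma \ref{lem:tools}(iii).

\step{Step 5: $A_n+\cG(\bar v([n])/N)\approx A_n+\cG(\bar v([n_1])/N)$}
Keep the scaling of Step 4. We apply Theorem \ref{thm:mix} with $T_k$ equal to the scaled $A_n$ for all $k$, and with $\Sigma_k$ the tilde version of $\bar v(I_k)$. Thus $a_k=0$.

Let $m:=|I_{k-1}|\ge n/2$. For a function $f$ on the $r$-subsets of $I_{k-1}$, let $\bar f$ be its average, and let $\bar f+c_i$ be its average over the subsets containing $i$. Deleting $i$ changes $\bar f$ by $-rc_i/(m-r)$. We have $\sum_ic_i=0$. So for a uniform $r$-subset $\iota$,
\[
\E_\iota\Big[f(\iota)\sum_{i\in\iota}c_i\Big]=\frac rm\sum_ic_i^2,\qquad\E_\iota\Big(\sum_{i\in\iota}c_i\Big)^2\le\frac rm\sum_ic_i^2 .
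\]
By Cauchy--Schwarz, $m^{-1}\sum_ic_i^2\le\overline{f^2}/r$. Take $f=w^T\tilde ve_j$. With $m-r\ge n/4$, \eqref{eq:B} and \eqref{eq:psd}, we obtain
\[
\|\delta_k\|_\infty\le\frac{2rB^2}{m-r}\le8\Delta^2,\qquad
\E_{k-1}(w^T\delta_ke_j)^2\le\frac{rB^2}{(m-r)^2}\,w^T\Sigma_{k-1}w\le\frac{16\Delta^2}n\,w^T\Sigma_{k-1}w .
\]
Thus \eqref{eq:hyp} holds with $\eta=4\Delta$ and $b_k=1/n$. Theorem \ref{thm:mix} with $\lambda=\ell$ and \eqref{eq:diag} let us replace $[n]$ by $I_{n-n_1}$. As $A_n$ is symmetric in the observations, $(A_n,\bar v(I_{n-n_1}))$ has the same law as $(A_n,\bar v([n_1]))$.

\step{Step 6: $A_n+\cG(\bar v([n_1])/N)\approx A_n+\cG(\Gamma_{k_*}/N)$}
Here $k_*:=n_1-k_0$ and $k_0:=\lceil n\Delta^2\rceil\le2n\Delta^2$. For $f=\tilde v_{jl}$, the $(j,l)$ entry of $\tilde\Gamma_{n_1}-\tilde\Gamma_{k_*}$ equals
\[
\frac r{n_1}\sum_{k_*<i\le n_1}f_1(X_i)+R_{n_1}(f)-\E[R_{n_1}(f)\mid X_1^{k_*}].
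\]
The summands in the first term are $O(rB^2/n)=O(\Delta^2)$. Since $r\E f_1^2\le\E f^2\le B^2$, their total variance is $O(k_0rB^2/n^2)=O(\Delta^4)$. Bernstein's inequality, Theorem \ref{thm:max} and Jensen's inequality now give
\[
\E\|\tilde\Gamma_{n_1}-\tilde\Gamma_{k_*}\|_\infty\lesssim\Delta^2L .
\]
Apply Lemma \ref{lem:tools}(ii) given $X_1^n$, in the scaling of Step 4, and use \eqref{eq:diag}. The expected error is $O(\Delta L^{3/2})$.

\step{Step 7: conclusion}
Return to the original scaling. For $0\le k\le k_*$ let $\cF_k:=\sigma(X_1^k)$ and
\[
T_k:=\sum_{i\le k}\xi_i,\qquad\Sigma_k:=\frac{n-k}n\Sigma_A+\frac{\Gamma_k}N .
\]
Recall that $k_*\le n/2$ and $(\Sigma_A)_{jj}+\sigma_{H,j}^2/N=1$. By \eqref{eq:diag}, the diagonals of all the $\Sigma_k$ lie in $[1/4,5/4]$ outside an event of probability $\Delta$. The vectors $\xi_i$ with $i>k_*$ are independent of $\cF_{k_*}$. So Lemma \ref{lem:tools}(iii), applied given $\cF_{k_*}$, yields
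\[
A_n+\cG(\Gamma_{k_*}/N)\approx T_{k_*}+\cG(\Sigma_{k_*}).
\]

We check \eqref{eq:hyp} once more. Here $V_k=\Sigma_A/n\preceq(2/n)\Sigma_{k-1}$ and $\delta_k=(\Gamma_k-\Gamma_{k-1})/N$. A fraction $r/n_1$ of the $r$-subsets of $[n_1]$ contain $k$, so $\|\delta_k\|_\infty\le2rD^2/(n_1N)\le2\Delta^2$, where we used $r/(nN)\le\epsilon^2/4$.

Let $\bar f:=w^T\bar v([n_1])e_j$. Given $\cF_{k-1}$, this is a symmetric function of $X_k,\dots,X_{n_1}$. Its projections on these $n_1-k+1$ variables are orthogonal and have equal variances. Also, the blocks in Hoeffding's representation remain independent given $\cF_{k-1}$. By convexity of the variance and \eqref{eq:psd},
\[
(n_1-k+1)\,\E_{k-1}(w^T\delta_ke_j)^2\le\frac{\Var(\bar f\mid\cF_{k-1})}{N^2}\le\frac{D^2}{tN^2}\,w^T\Gamma_{k-1}w\le2\Delta^2\,w^T\Sigma_{k-1}w .
\]
Thus \eqref{eq:hyp} holds with $\eta=2\Delta$, $a_k=2/n$ and $b_k=1/(n_1-k+1)$. We have $\sum_ka_k\le1$ and $\sum_kb_k\le\log(n_1/k_0)\le2\ell$. Theorem \ref{thm:mix} with $\lambda=\ell$ gives
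\[
T_{k_*}+\cG(\Sigma_{k_*})\approx\cG(\Sigma_A+\Gamma/N).
\]
The last vector is $\approx Y$ by \eqref{eq:Gamma} and Lemma \ref{lem:tools}(ii). Together with Steps 4--6, this shows $A_n+Q_n\approx Y$.\qed

\subsection{Proof of Corollary \ref{cor:psi}}\label{proof:psi}

Normalize so that $\theta=0$, $s_j=1$ and $\|H_j\|_{\psi_q}\le D:=\Delta/\epsilon$. Constants may now depend on $q$. By \eqref{eq:eps}, $\Delta\gtrsim n^{-1/2}$. So we may assume that $n$ is large and that $\Delta\le1$, which gives $D\le n$.

Clip each $H_j$ at $\pm\tau$, where $\tau:=D\{16\log(dn)\}^{1/q}$, and center the result. Call this kernel $H^\circ$. By Cauchy--Schwarz,
\[
\E(H_j-H_j^\circ)^2\le\E[H_j^2;|H_j|>\tau]\lesssim D^2(dn)^{-8}\le d^{-8}n^{-6}.
\]
The statistic \eqref{eq:U} is an average of kernel values, with weights independent of those values. Hence the statistics built from $H$ and $H^\circ$ differ by a vector $E$ with $\E\|E\|_\infty\lesssim n^{-3}$. The matrix $\Sigma$ is the Gram matrix of the $H_j$ for a semi-inner product whose seminorm is at most $\sqrt\epsilon$ times the $L^2$ norm, by \eqref{eq:eps}. Hence the two target covariances differ entrywise by $O(n^{-3})$.

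Apply Theorem \ref{thm:main} to $H^\circ$ with $D_j=2\tau$. Its parameter \eqref{eq:Delta} lies between $n^{-1/2}$ and $4\epsilon\tau$, which gives the stated bound for $H^\circ$. By Lemma \ref{lem:tools}(i) with $t=1/n$ and Lemma \ref{lem:tools}(ii), returning to $H$ costs $O(L/n)$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{proof:lower}

We construct two hyperrectangles that have the same probability for $U'_{n,N}-\theta$ but different probabilities for $Y$. Let $m$ be the largest integer with $m(m+1)\le d$, and let $P$ be uniform on $[0,1]^{2m}$. For $\mu\in(0,1/2]$, put $\kappa:=1-(1-\mu)^{1/r}\ge\mu/r$ and
\[
f_{k,\mu}(x_1^r):=\mathbf 1\Big\{\min_{i\le r}x_{ik}\le\kappa\Big\}.
\]
This kernel has mean $\mu$ and variance $\mu(1-\mu)$. Its first projection has variance $(1-\mu)^2\kappa/(1-\kappa)\ge\mu/(4r)$. Its standard error $s(\mu)$, defined like $s_j$, is continuous in $\mu$ and satisfies $\mu\epsilon/4\le s(\mu)^2\le\mu\epsilon$.

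Let $s:=2\epsilon/\Delta\le\sqrt\epsilon/3<1/2$, and choose $\mu_0$ with $s(\mu_0)=s$. With $\Phi$ the standard normal distribution function, define $t$ by $1-\Phi(t)=1/(4m)$. Then $t\ge2/3$ and $t^2\asymp L$. Put $\mu_1:=\min\{1/2,\epsilon t^2/16\}$, so that
\begin{equation}\label{eq:shift}
s(\mu_1)\,t\ge\tfrac12\sqrt{\mu_1\epsilon}\,t\ge2\mu_1 .
\end{equation}
The kernel has the coordinates
\[
H_a:=f_{a,\mu_0},\qquad H_{a,k}:=f_{a,\mu_0}-f_{m+k,\mu_1},\qquad a,k\in[m],
\]
and any remaining coordinates copy $H_1$. It satisfies \eqref{B} with $D_j=2$. The indicators depend on different columns of the data, so the smallest standard error is $s$ and \eqref{eq:Delta} equals $\Delta$. Moreover $\underline\sigma_g^2\ge\mu_0/(4r)\ge s^2/(4r\epsilon)\ge1/(n\Delta^2)$.

Let $T:=U'_{n,N}-\theta$. An average of indicators is nonnegative, so $T_{a,k}\le T_a+\mu_1$ always. Hence $T$ gives the same probability to
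\[
R_1:=\{y:y_a\le st\ \text{for all }a\}\quad\text{and}\quad R_2:=R_1\cap\{y:y_{a,k}\le st+\mu_1\ \text{for all }a,k\}.
\]
On the other hand, $Y_a=s\zeta_a$ and $Y_{a,k}=s\zeta_a+s(\mu_1)\zeta'_k$, with independent standard normal $\zeta_a,\zeta'_k$. Put $u:=\min\{t,\mu_1/s\}$. By \eqref{eq:shift},
\[
2\rho(T,Y)\ge\Pro(Y\in R_1\setminus R_2)\ge\Pro\Big(\max_k\zeta_k'>t\Big)\,\Pro\Big(t-u<\max_a\zeta_a\le t\Big).
\]
The first factor is at least $1-e^{-1/4}$. For the second, $\Phi(t)^m\ge3/4$ and $\Phi(t)-\Phi(t-u)\ge u\Phi'(t)\ge ut/(4m)$, so it is at least $\frac34(1-e^{-ut/4})$. Finally,
\[
ut=\min\Big\{t^2,\frac t{2s},\frac{\epsilon t^3}{16s}\Big\}\gtrsim\min\{1,\Delta L^{3/2}\},
\]
which proves the theorem.\qed

\end{document}
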